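\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator*{\Ave}{Ave}

\begin{document}

\title{Combinatorial Averages and the Metric Kwapie\'n--Sch\"utt Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a Banach space that satisfies the Kwapie\'n--Sch\"utt inequality, and in which every unconditional sequence spans a subspace of $L_1$, but which fails the metric Kwapie\'n--Sch\"utt inequality. This answers a question of Naor and Schechtman. We also show that the metric inequality becomes equivalent to the linear one once a scaling parameter is inserted.
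\end{abstract}

\section{Introduction}

Much of what is known about subspaces of $L_1$ comes from inequalities that hold in $L_1$ and fail elsewhere. Cotype $2$ is the most familiar one, but it is too weak to decide which matrix spaces embed: $\ell_2(\ell_1)$ has cotype $2$ and is not isomorphic to a subspace of $L_1$.

A finer test comes from the work of Kwapie\'n and Sch\"utt \cite{KS1,KS2} on averages over permutations. There is a constant $K$ such that for all $n$ and all vectors $z_{jk}$ in $L_1$
\begin{equation}\label{linKS}
\frac1n\sum_{j=1}^n\Ave_{\e}\Big\|\sum_{k=1}^n\e_kz_{jk}\Big\|
\le K\Ave_{\pi,\e}\Big\|\sum_{j=1}^n\e_jz_{j\pi(j)}\Big\|.
\end{equation}
Here $\e$ runs through all choices of signs and $\pi$ through all permutations of $\{1,\dots,n\}$. It follows that for $1\le p<r\le2$ the spaces $\ell_r^n(\ell_p^n)$ do not embed uniformly into $L_1$. In the opposite direction, Prochno and Sch\"utt \cite{PS} used such averages to embed $\ell_M^n(\ell_N^n)$ into $L_1$ when the Orlicz functions $M$ and $N$ are suitably separated. Schechtman \cite{Sch} extended this to unconditional bases.

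Naor and Schechtman \cite{NS} introduced a nonlinear version. They call a Banach space a \emph{linear KS space} if it satisfies \eqref{linKS} with $\pi$ running through all maps of $\{1,\dots,n\}$ into itself. We refer to these as the two \emph{forms} of \eqref{linKS}. Let $e_{jk}$ be the matrix units and $r_j=\sum_ke_{jk}$. For a metric space $(Z,d)$ and even $n$, let $\kappa_n(Z)$ be the least $\kappa$ such that all $f:\Z_2^{n\times n}\to Z$ satisfy
\begin{equation}\label{metKS}
\frac1n\sum_{j=1}^n\Ave_x d\big(f(x+r_j),f(x)\big)
\le\kappa\Ave_{x,\tau}d\Big(f\Big(x+\sum_{j=1}^ne_{j\tau(j)}\Big),f(x)\Big),
\end{equation}
where $\tau$ runs through all maps of $\{1,\dots,n\}$ into itself. Then $Z$ is a \emph{KS metric space} if $\sup_n\kappa_n(Z)<\infty$. They proved that $L_1$ has this property. They also observed that a Banach space with this property is a linear KS space, and asked whether the converse holds \cite[Section 1.1]{NS}.

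The evidence so far has been positive. Luo, Wang and Zhou \cite{LWZ} recently proved \eqref{metKS} for the trace class and other noncommutative $L_1$-spaces. The analogous question for type, where one also passes from linear to arbitrary functions on the cube, was answered affirmatively by Ivanisvili, van Handel and Volberg \cite{IVV}.

Here we show that the answer is negative, even for a space whose unconditional structure cannot be told apart from that of $L_1$.

\begin{thm}\label{main}
Let $\alpha>0$. There are a separable Banach space $X$ and constants $c,C>0$ with the following properties.

(i) $X$ satisfies both forms of \eqref{linKS}. Moreover, every $K$-unconditional basic sequence in $X$ spans a space that is $CK^2$-isomorphic to a subspace of $L_1$.

(ii) For all even $n\ge4$,
$$
\kappa_n(X)\ge c\,\frac{\log n}{(\log\log n)^{1+\alpha}}.
$$
In particular, a linear KS space need not be a KS metric space.
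\end{thm}

To prove Theorem \ref{main} we start from a metric space and attach to each of its scales a seminorm that is Euclidean up to an error. We combine these seminorms by the method of \cite{KS1,PS}: an Orlicz norm is generated by averaging a Euclidean norm against random weights, and a second average turns it into a matrix norm that lives in $L_1$. In our matrices the rows are the scales and the columns are the vectors to be added with random signs. The result is a square function formula for all Rademacher averages in $X$ (Proposition \ref{square}). The main difficulty is that there are infinitely many scales, each with its own error. We can sum the errors when the Orlicz function is separated from $t$ in the weak sense that $\int_0^1M(t)t^{-2}dt<\infty$.

The construction applies to every metric space, and as a result every separable metric space embeds coarsely into $X$. The closest earlier result in this direction is the coarsely and uniformly universal space of finite cotype in \cite{U}. As $\ell_2(\ell_1)$ shows, no information on cotype can give \eqref{linKS}.

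Naor and Schechtman also left open the problem of characterizing the permutation form of \eqref{linKS} in metric terms. This can be done with a scaling parameter, as for metric cotype \cite{MN} and for the reverse inequalities of Eskenazis and Gordin \cite{EG}. For $f:\Z_{2m}^{n\times n}\to Z$ consider the inequality
\begin{equation}\label{scaled}
\frac1n\sum_{j=1}^n\Ave_x d\big(f(x+mr_j),f(x)\big)
\le\Gamma m\Ave_{x,\pi,\e}d\Big(f\Big(x+\sum_{j=1}^n\e_je_{j\pi(j)}\Big),f(x)\Big).
\end{equation}

\begin{thm}\label{char}
A Banach space $Z$ satisfies \eqref{linKS} for some $K$ if and only if there is a $\Gamma$ such that for every $n$ there is an even $m$ for which \eqref{scaled} holds for all $f$. This is true both for permutations $\pi$ and for arbitrary maps $\pi$. One may take $\Gamma=3K$ and any even $m\ge64n^6$. For the space $X$ of Theorem \ref{main} and $n\ge3$, one must have $\Gamma m\ge c\log n/(\log\log n)^{1+\alpha}$.
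\end{thm}

Thus the scaling parameter cannot be dispensed with. We do not determine its optimal order, nor the fastest possible growth of $\kappa_n$ in linear KS spaces.

\section{Preliminaries and averaging inequalities}

All spaces are real. An Orlicz function is a convex function $M:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$; then $M(t)/t$ is nondecreasing. We fix $\alpha>0$. The letters $c,C$ denote positive constants depending only on $\alpha$. We use Khintchine's inequality in the form
\begin{equation}\label{Kh}
\frac12\Big(\sum_i\|v_i\|^2\Big)^{1/2}\le\Ave_\e\Big\|\sum_i\e_iv_i\Big\|\le\Big(\sum_i\|v_i\|^2\Big)^{1/2}
\end{equation}
for vectors $v_i$ in a Hilbert space. We also need the following known result.

\begin{lem}[\cite{KS2}, \cite{NS} Section 1.1]\label{L1KS}
Every space $L_1(\mu)$ satisfies both forms of \eqref{linKS} with an absolute constant.
\end{lem}

In \cite{KS1,PS} Orlicz norms on $\R^n$ are generated by the averages $\Ave_\pi(\sum_kb_k^2y_{\pi(k)}^2)^{1/2}$ for a fixed vector of weights $y$. Since we need infinitely many coordinates, we draw the weights with replacement, as in \cite{BDC,GLSW}. Let $\xi,\xi_0,\xi_1,\dots$ be independent random variables on a standard probability space $\Omega$ with
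$$
\mathbb P(\xi=2^j)=a\,2^{-j}j^{-2-\alpha},\qquad j=1,2,\dots,
$$
where $a\le2$ is the normalizing constant. For a sequence $b=(b_k)_{k\ge0}$ put
$$
\|b\|_\xi=\E\Big(\sum_{k\ge0}b_k^2\xi_k^2\Big)^{1/2}.
$$
This expression is homogeneous, subadditive and monotone in $|b_k|$. Let $\Phi(t)=t^2$ for $0\le t\le1$ and $\Phi(t)=2t-1$ for $t\ge1$, and define
$$
M(t)=\E\,\Phi(t\xi).
$$

\begin{lem}\label{weights}
(i) $M$ is an Orlicz function, $M(t)/t^2$ is nonincreasing, and
$$
I:=\int_0^1\frac{M(t)}{t^2}\,dt<\infty.
$$
(ii) $\|b\|_\xi\le1+\sum_kM(|b_k|)$ and $\|b\|_\xi\le\E\xi\,\sum_k|b_k|$.

(iii) If $b(\e)$ is a nonnegative sequence depending on finitely many signs, then
$$
\Big\|\big(\Ave_\e b_k(\e)\big)_k\Big\|_\xi\le\Ave_\e\|b(\e)\|_\xi\le\Big\|\big((\Ave_\e b_k(\e)^2)^{1/2}\big)_k\Big\|_\xi.
$$
(iv) If $b_0=\dots=b_{L-1}=1$, then $\|b\|_\xi\ge cL/(\log(L+2))^{1+\alpha}$.
\end{lem}

\begin{proof}
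(i) The function $\Phi$ is convex and $\Phi(t)/t^2$ is nonincreasing, and $M$ inherits both properties. For $y\ge1$ we have $\int_0^1\Phi(ty)t^{-2}dt=1+2y\log y$. Hence $I=1+2\E(\xi\log\xi)$, which is finite because $\sum_jj^{-1-\alpha}<\infty$.

(ii) For numbers $y_k\ge0$,
$$
\Big(\sum_ky_k^2\Big)^{1/2}\le\Big(\sum_{y_k\le1}y_k^2\Big)^{1/2}+\sum_{y_k>1}y_k\le1+\sum_k\Phi(y_k).
$$
Take $y_k=|b_k|\xi_k$ and integrate. The second estimate is the triangle inequality.

(iii) For fixed $(\xi_k)$, the left inequality is the triangle inequality in $\ell_2$ and the right one is Jensen's inequality for the square root.

(iv) Let $j_0\ge2$ be the least integer with $2^{j_0}\ge4L$. Then $\mathbb P(\xi\ge2^{j_0})\le2^{-j_0}\le1/(4L)$. For $k<L$ let $A_k$ be the event that $\xi_k\ge2^{j_0}$ and $\xi_l<2^{j_0}$ for all other $l<L$. These events are disjoint, so
$$
\|b\|_\xi\ge\sum_{k<L}\E(\xi_k1_{A_k})\ge\frac{aL}2\sum_{j\ge j_0}j^{-2-\alpha}\ge\frac{cL}{j_0^{1+\alpha}}.
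$$
Since $j_0\le\log_2(8L)$, the claim follows.
\end{proof}

Now let $(S,d)$ be a metric space, with open balls $B(x,R)$. For $k\ge0$ put
$$
R_k=24^k,\qquad\rho_k(x,y)=\min\{1,d(x,y)/R_k\},\qquad\beta_k=1-\rho_k.
$$
Each $\rho_k$ is a metric. A finite set $Y\subset S$ is \emph{$k$-separated} if its points have mutual distances at least $2R_k$. The balls $B(y,R_k)$, $y\in Y$, are then disjoint. For a finitely supported $u:S\to\R$ we define the seminorm
$$
|u|_k=\sup_{Y\ k\text{-separated}}\Big(\sum_{y\in Y}\Big(\sum_{x\in S}u(x)\beta_k(x,y)\Big)^2\Big)^{1/2}.
$$
Let $\delta_x$ be the indicator of $\{x\}$. For $u=\delta_x-\delta_{x'}$ at most two $y\in Y$ contribute, each by at most $\rho_k(x,x')^2$. Together with the choice $Y=\{x\}$ this gives
\begin{equation}\label{dipole}
\rho_k(x,x')\le|\delta_x-\delta_{x'}|_k\le\sqrt2\,\rho_k(x,x').
\end{equation}

The next lemma is the main step. It says that, relative to any given weight $\nu$, all these seminorms are Euclidean up to errors that are summable in the Orlicz sense. Charging errors to the growth of the masses of balls, so that they telescope over the scales, is an idea familiar from tree embeddings \cite{FRT}. We write $\nu(A)=\sum_{x\in A}\nu(x)$.

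\begin{lem}\label{key}
Let $\nu:S\to[0,\infty)$ have finite support $\Sigma$ and $\nu(S)=1$. For every $k\ge0$ there are a linear map $H_k:\R^\Sigma\to\ell_2$ and a function $\eta_k:\Sigma\to[0,\infty)$ such that for all $u\in\R^\Sigma$
\begin{equation}\label{approx}
\big|\,|u|_k-\|H_ku\|_2\big|^2\le\sum_{x\in\Sigma}\eta_k(x)\frac{u(x)^2}{\nu(x)^2},
\end{equation}
and the numbers $\theta_k=(\sum_{x\in\Sigma}\eta_k(x))^{1/2}$ satisfy
\begin{equation}\label{summable}
\sum_{k\ge0}M(\theta_k)\le16I.
\end{equation}
\end{lem}

\begin{proof}
For $x\in\Sigma$ put $w_k(x)=\sum_{x'}\nu(x')\beta_k(x,x')$. These numbers lie in $(0,1]$ and are nondecreasing in $k$. We now fix $k$, write $R=R_k$, and define
$$
q(x)=\nu(B(x,12R)),\qquad\gamma(x)=2\,\frac{q(x)-w_k(x)}{q(x)},\qquad\lambda(x)=\gamma(x)\nu(x).
$$
Since $w_k(x)\le q(x)$, we have $0\le\gamma\le2$.

\medskip
\emph{We first construct $H_k$.} Choose $z_1\in\Sigma$ maximizing $w_k$ and let $P_1=\Sigma\cap B(z_1,2R)$. Choose $z_2\in\Sigma\setminus P_1$ maximizing $w_k$ on that set, let $P_2=(\Sigma\setminus P_1)\cap B(z_2,2R)$, and continue until $\Sigma$ is exhausted. The set $\{z_i\}$ is $k$-separated. For $x\in P_i$ write $z(x)=z_i$. Then
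$$
d(x,z(x))<2R,\qquad w_k(z(x))\ge w_k(x).
$$
The ball $B=B(x,12R)$ contains both $B(x,R)$ and $B(z(x),R)$. Therefore
$$
\sum_{x'\in B}\nu(x')\rho_k(z(x),x')=q(x)-w_k(z(x))\le q(x)-w_k(x)=\sum_{x'\in B}\nu(x')\rho_k(x,x').
$$
Summing the triangle inequality $\rho_k(x,z(x))\le\rho_k(x,x')+\rho_k(z(x),x')$ over $B$ with weights $\nu(x')$, we obtain
\begin{equation}\label{centre}
\rho_k(x,z(x))\le\gamma(x).
\end{equation}
Define
$$
H_ku=\Big(\sum_{x\in P_i}u(x)\Big)_i,\qquad\tilde u=\sum_{x\in\Sigma}u(x)\delta_{z(x)}.
$$
If $Y$ is $k$-separated, each ball $B(y,R)$ contains at most one $z_i$, and each $z_i$ lies in at most one of these balls. Hence $|\tilde u|_k\le\|H_ku\|_2$. The choice $Y=\{z_i\}$ gives equality. Thus the left side of \eqref{approx} is at most $|u-\tilde u|_k^2$.

\medskip
\emph{Next we prove \eqref{approx}.} Let $h=u/\nu$ on $\Sigma$ and $\Lambda(x)=\lambda(B(x,6R))$. Given a $k$-separated set $Y$ and $y\in Y$, put
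$$
A_y=\{x\in\Sigma:\ d(x,y)<R\ \text{ or }\ d(z(x),y)<R\}.
$$
Every $x$ belongs to at most two of these sets. Moreover $A_y\subset B(y,3R)$, so $\lambda(A_y)\le\Lambda(x)$ for all $x\in A_y$. The difference $\beta_k(x,y)-\beta_k(z(x),y)$ vanishes for $x\notin A_y$, and by \eqref{centre} its modulus is at most $\gamma(x)$. By the Cauchy--Schwarz inequality,
$$
\Big(\sum_x(u-\tilde u)(x)\beta_k(x,y)\Big)^2
\le\Big(\sum_{x\in A_y}|h(x)|\lambda(x)\Big)^2
\le\sum_{x\in A_y}h(x)^2\lambda(x)\Lambda(x).
$$
Summation over $y$ gives \eqref{approx} with $\eta_k=2\lambda\Lambda$.

\medskip
\emph{It remains to prove \eqref{summable}.} Let $\varphi(t)=M(t)/t$, with $\varphi(0)=0$, and put
$$
Q=\sum_x\lambda(x)\Lambda(x),\qquad W=\sum_x\lambda(x)\,\varphi\big(\lambda(B(x,12R))\big).
$$
We claim that $M(\sqrt Q)\le W$, and we may assume that $Q>0$. Suppose first that $\Lambda(x_0)\ge\sqrt Q$ for some $x_0\in\Sigma$. For $x\in B(x_0,6R)$ we have $\lambda(B(x,12R))\ge\Lambda(x_0)$, and so
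$$
W\ge\Lambda(x_0)\varphi(\Lambda(x_0))=M(\Lambda(x_0))\ge M(\sqrt Q).
$$
Otherwise $\Lambda<\sqrt Q$ on $\Sigma$. As $M(t)/t^2$ is nonincreasing,
$$
W\ge\sum_{\lambda(x)>0}\lambda(x)\Lambda(x)\frac{M(\Lambda(x))}{\Lambda(x)^2}\ge Q\,\frac{M(\sqrt Q)}Q.
$$
This proves the claim. We have $\theta_k=\sqrt{2Q}$ and $\lambda(B(x,12R))\le2q(x)$. Also $M(\sqrt2\,t)\le2M(t)$ and $\varphi(2t)\le2\varphi(t)$. It follows that
\begin{equation}\label{onescale}
M(\theta_k)\le4\sum_x\nu(x)\gamma(x)\varphi(q(x)).
\end{equation}

Since $R_{k+1}=24R$, we have $\beta_{k+1}-\beta_k\ge\frac12\rho_k$ on all pairs at distance less than $12R$. Indeed, at a distance $t\le R$ the left side is $\frac{23}{24}t/R$, and for $R\le t<12R$ it is at least $\frac12$. On all other pairs it is nonnegative. Hence
$$
w_{k+1}(x)\ge w_k(x)+\tfrac12\big(q(x)-w_k(x)\big).
$$
The right side does not exceed $q(x)$. Using once more that $M(t)/t^2$ is nonincreasing, we get
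$$
\int_{w_k(x)}^{w_{k+1}(x)}\frac{M(t)}{t^2}\,dt\ge\frac{q(x)-w_k(x)}2\cdot\frac{M(q(x))}{q(x)^2}=\frac14\gamma(x)\varphi(q(x)).
$$
With \eqref{onescale} this yields
$$
M(\theta_k)\le16\sum_x\nu(x)\int_{w_k(x)}^{w_{k+1}(x)}\frac{M(t)}{t^2}\,dt.
$$
For each $x$ the intervals of integration are nonoverlapping subintervals of $[0,1]$. Summing over $k$ gives \eqref{summable}.
\end{proof}

The last lemma is needed only for Theorem \ref{char}. It is an instance of the smoothing and approximation scheme of \cite{MN,GMN}. Let $Z$ be a Banach space and $G=\Z_{2m}^{n\times n}$. We give $L_1(G;Z)$ the norm $\|f\|=\Ave_x\|f(x)\|$ and write $T_vf=f(\cdot+v)$ and $v(\pi,\e)=\sum_j\e_je_{j\pi(j)}$. Here $\pi$ may run through either all permutations or all maps.

\begin{lem}\label{smooth}
Let $f\in L_1(G;Z)$ and $\Delta=\Ave_{\pi,\e}\|T_{v(\pi,\e)}f-f\|$. There is an average $g$ of translates of $f$ such that $\|g-f\|\le32n^6\Delta$ and such that the functions $z_{jk}=T_{2e_{jk}}g-g$ satisfy
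\begin{equation}\label{linearize}
\Big\|T_{2v}g-g-\sum_{j,k}v_{jk}z_{jk}\Big\|\le\Delta
\end{equation}
for every $v\in\{-1,0,1\}^{n\times n}$ with $n$ nonzero entries.
\end{lem}

\begin{proof}
For an entry $p=(j,k)$ let $D_p=T_{2e_p}-\mathrm{Id}$. Suppose that $\pi(j)=k$ and $\e_j=1$, and obtain $\e'$ from $\e$ by reversing all other signs. Then $2e_p=v(\pi,\e)+v(\pi,\e')$. Such pairs $(\pi,\e)$ form a proportion $1/(2n)$ of all pairs. Averaging the triangle inequality over them gives $\|D_pf\|\le4n\Delta$.

Let $L=8n^3$, $A_p=\frac1L\sum_{s=0}^{L-1}T_{2se_p}$ and $g=(\prod_pA_p)f$. All these operators commute, and the $A_p$ are contractions. Thus
$$
\|g-f\|\le\sum_p\|A_pf-f\|\le n^2L\cdot4n\Delta=32n^6\Delta.
$$
Since $\|D_pA_p\|\le2/L$, we also have $\|D_pD_{p'}g\|\le8n\Delta/L=\Delta/n^2$ for all $p,p'$.

Write $v=\sum_{i=1}^n\e_ie_{p_i}$. Telescoping, and using $T_{-2e_p}-\mathrm{Id}=-T_{-2e_p}D_p$, we find
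$$
T_{2v}g-g=\sum_{i=1}^n\e_iT_{y_i}D_{p_i}g,
$$
where each $y_i$ is a sum of at most $n$ vectors $\pm2e_p$. Removing $T_{y_i}$ changes the $i$-th term by at most $n\cdot\Delta/n^2$. This proves \eqref{linearize}.
\end{proof}

\section{The Embedding of Metric Spaces into $X$}

To embed $(S,d)$ we combine the seminorms $|\cdot|_k$ by the Orlicz average and add the $\ell_1$-norm, which will absorb the errors of Lemma \ref{key}. An $\ell_1$-norm is added for a related purpose in Vergara's work on hyperbolic groups \cite{V}. On the span $V$ of the functions $\delta_x-\delta_y$, $x,y\in S$, we use the norm
\begin{equation}\label{norm}
\|u\|=\sum_{x\in S}|u(x)|+\E\Big(\sum_{k\ge0}|u|_k^2\,\xi_k^2\Big)^{1/2}.
\end{equation}
It is finite by \eqref{dipole} and Lemma \ref{weights}(ii). Let $X(S)$ be the completion of $V$. Fix $o\in S$ and define $J:S\to X(S)$ by $J(x)=\delta_x-\delta_o$.

Let $\mu$ be the measure on the disjoint union of $S$ and $\Omega$ that is counting measure on $S$ and $\mathbb P$ on $\Omega$. For $u\in V$ define $F(u)\in L_1(\mu)$ by
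$$
F(u)=|u|\ \text{ on }S,\qquad F(u)=\Big(\sum_{k\ge0}|u|_k^2\,\xi_k^2\Big)^{1/2}\ \text{ on }\Omega.
$$
Then $\|F(u)\|_1=\|u\|$, $F(tu)=|t|F(u)$ and $|F(u)-F(v)|\le F(u-v)$. So $F$ extends continuously to $X(S)$. Although $F$ is not linear, it computes the Rademacher averages.

\begin{prop}\label{square}
Let $S$ be a metric space. For all $u_1,\dots,u_N\in X(S)$,
\begin{equation}\label{sq}
c\,\Big\|\Big(\sum_{i=1}^NF(u_i)^2\Big)^{1/2}\Big\|_1
\le\Ave_\e\Big\|\sum_{i=1}^N\e_iu_i\Big\|
\le C\,\Big\|\Big(\sum_{i=1}^NF(u_i)^2\Big)^{1/2}\Big\|_1.
\end{equation}
Furthermore, for all $x,y\in S$,
\begin{equation}\label{upper}
\|J(x)-J(y)\|\le C\log(2+d(x,y)),
\end{equation}
and whenever $d(x,y)\ge t\ge3$,
\begin{equation}\label{lower}
\|J(x)-J(y)\|\ge c\,\frac{\log t}{(\log\log t)^{1+\alpha}}.
\end{equation}
The constants do not depend on $S$.
\end{prop}

\begin{proof}
By continuity we may assume in \eqref{sq} that the $u_i$ lie in $V$ and are not all zero. Let $\nu=(\sum_iu_i^2)^{1/2}$. By homogeneity we may assume that $\nu(S)=1$. Put
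$$
U=\sum_i\e_iu_i,\qquad s_k=\Big(\sum_i|u_i|_k^2\Big)^{1/2},\qquad s=(s_k)_{k\ge0}.
$$
The square function in \eqref{sq} has norm $1+\|s\|_\xi$. By \eqref{Kh},
\begin{equation}\label{l1}
\tfrac12\le\Ave_\e\sum_x|U(x)|\le1.
\end{equation}

We apply Lemma \ref{key} to $\nu$. By \eqref{summable} and Lemma \ref{weights}(ii),
$$
\|(\theta_k)_k\|_\xi\le D:=1+16I.
$$
On the support of $\nu$ we have $\sum_iu_i^2/\nu^2=\Ave_\e U^2/\nu^2=1$. Hence \eqref{approx} gives
\begin{equation}\label{errors}
\sum_i\big|\,|u_i|_k-\|H_ku_i\|_2\big|^2\le\theta_k^2,\qquad
\Ave_\e\big|\,|U|_k-\|H_kU\|_2\big|^2\le\theta_k^2.
\end{equation}
Since $H_k$ is linear, we may put
$$
t_k=\Big(\sum_i\|H_ku_i\|_2^2\Big)^{1/2}=\Big(\Ave_\e\|H_kU\|_2^2\Big)^{1/2}.
$$
The first estimate in \eqref{errors} shows that $|s_k-t_k|\le\theta_k$.

We now interchange the two averages, as in \cite[Proposition 3.1]{PS}. For the upper bound, \eqref{errors} gives
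$$
\Big(\Ave_\e|U|_k^2\Big)^{1/2}\le t_k+\theta_k\le s_k+2\theta_k.
$$
By \eqref{l1} and the right inequality of Lemma \ref{weights}(iii),
$$
\Ave_\e\|U\|\le1+\|s\|_\xi+2D\le(1+2D)(1+\|s\|_\xi).
$$
For the lower bound, \eqref{Kh} and \eqref{errors} give
$$
s_k\le t_k+\theta_k\le2\Ave_\e\|H_kU\|_2+\theta_k\le2\Ave_\e|U|_k+3\theta_k.
$$
By the left inequality of Lemma \ref{weights}(iii) and by \eqref{l1},
$$
1+\|s\|_\xi\le1+3D+2\Ave_\e\big\|(|U|_k)_k\big\|_\xi\le(2+6D)\Ave_\e\|U\|.
$$
This proves \eqref{sq}.

By \eqref{dipole} and Lemma \ref{weights}(ii),
$$
\|J(x)-J(y)\|\le2+\sqrt2\,\E\xi\sum_{k\ge0}\min\{1,24^{-k}d(x,y)\},
$$
which gives \eqref{upper}. If $d(x,y)\ge t\ge3$, then $|\delta_x-\delta_y|_k\ge1$ for $0\le k\le\log_{24}t$. Lemma \ref{weights}(iv) with $L=\lfloor\log_{24}t\rfloor+1$ gives \eqref{lower}.
\end{proof}

\begin{cor}\label{transfer}
The space $X(S)$ satisfies both forms of \eqref{linKS} with a constant depending only on $\alpha$. Every $K$-unconditional basic sequence in $X(S)$ spans a space that is $CK^2$-isomorphic to a subspace of $L_1$.
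\end{cor}

\begin{proof}
By \eqref{sq}, by \eqref{Kh} applied pointwise, and because $F(tu)=|t|F(u)$, all scalars $a_i$ and all $u_i\in X(S)$ satisfy
\begin{equation}\label{same}
c\Ave_\e\Big\|\sum_i\e_ia_iF(u_i)\Big\|_1\le\Ave_\e\Big\|\sum_i\e_ia_iu_i\Big\|\le C\Ave_\e\Big\|\sum_i\e_ia_iF(u_i)\Big\|_1.
\end{equation}
Given $z_{jk}\in X(S)$, apply Lemma \ref{L1KS} to the functions $F(z_{jk})$ and use \eqref{same} on both sides. This gives \eqref{linKS}.

If $(u_i)$ is $K$-unconditional, then $\|\sum_ia_iu_i\|$ is within a factor $K$ of the middle term of \eqref{same}. The outer average is the $L_1$-norm of $\sum_ia_iF(u_i)\otimes\e_i$, where the $\e_i$ are now regarded as independent random signs. So $u_i\mapsto F(u_i)\otimes\e_i$ defines the required isomorphism. Its range is separable and therefore isometric to a subspace of $L_1$.
\end{proof}

It remains to choose $S$.

\begin{proof}[Proof of Theorem \ref{main}]
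Let $S$ be the set of finitely supported integer sequences with the supremum metric, and let $X=X(S)$. Since $S$ is countable, $X$ is separable. Part (i) is Corollary \ref{transfer}.

Every finite metric space $\{p_1,\dots,p_N\}$ with integer distances embeds isometrically into $S$ by $p\mapsto(d(p,p_1),\dots,d(p,p_N),0,\dots)$. We apply this to $\Z_2^{n\times n}$ with the metric
$$
d(x,y)=\max_{1\le j\le n}\#\{k:x_{jk}\ne y_{jk}\},
$$
and let $f$ be the composition of this embedding with $J$. For all $x$, $j$ and $\tau$,
$$
d(x+r_j,x)=n,\qquad d\Big(x+\sum_ie_{i\tau(i)},x\Big)=1.
$$
By \eqref{lower}, the left side of \eqref{metKS} is at least $c\log n/(\log\log n)^{1+\alpha}$. By \eqref{upper}, the average on the right is at most $C\log3$. This proves (ii).
\end{proof}

Every separable metric space admits a bi-Lipschitz embedding into $c_0$ \cite{A}, and every point of $c_0$ is within distance $1$ of $S$. So \eqref{upper} and \eqref{lower} also give the coarse embeddings mentioned in the introduction.

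\begin{proof}[Proof of Theorem \ref{char}]
Suppose that $Z\ne\{0\}$ satisfies \eqref{linKS}. Then $K\ge1$, and $L_1(G;Z)$ satisfies \eqref{linKS} with the same constant. Let $m\ge64n^6$ be even, and let $f$, $\Delta$, $g$ and $z_{jk}$ be as in Lemma \ref{smooth}. Since $g$ is an average of translates of $f$, we have $\|T_{2v}g-g\|\le2\|T_vf-f\|$. By \eqref{linearize},
$$
\Ave_{\pi,\e}\Big\|\sum_j\e_jz_{j\pi(j)}\Big\|\le3\Delta.
$$
For every choice of signs, $mr_j=\frac m2\cdot2\sum_k\e_ke_{jk}$ in $G$. Hence the triangle inequality, \eqref{linearize} and \eqref{linKS} give
$$
\frac1n\sum_j\|T_{mr_j}g-g\|\le\frac m2\Big(\Delta+\frac1n\sum_j\Ave_\e\Big\|\sum_k\e_kz_{jk}\Big\|\Big)\le\frac m2(1+3K)\Delta.
$$
Replacing $g$ by $f$ costs at most $64n^6\Delta\le m\Delta$. This proves \eqref{scaled} with $\Gamma=3K$.

Conversely, suppose that \eqref{scaled} holds for some even $m$, and let $z_{jk}\in Z$. For $s\in\Z_{2m}$ let $|s|\in\{0,\dots,m\}$ be the distance to $0$ on the cycle, and let $\psi(s)=1-2|s|/m$. Then
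$$
\psi(s+m)=-\psi(s),\qquad\Ave_s|\psi(s)|=\tfrac12,\qquad|\psi(s\pm1)-\psi(s)|=\tfrac2m.
$$
Consider $f(x)=\sum_{j,k}\psi(x_{jk})z_{jk}$. The variables $\psi(x_{jk})$ are independent and symmetric. Conditioning on their signs and using Jensen's inequality, we get
$$
\Ave_x\|f(x+mr_j)-f(x)\|=2\Ave_x\Big\|\sum_k\psi(x_{jk})z_{jk}\Big\|\ge\Ave_\e\Big\|\sum_k\e_kz_{jk}\Big\|.
$$
For fixed $\pi$ and $\e$, the increments $\psi(x_{j\pi(j)}+\e_j)-\psi(x_{j\pi(j)})$ are independent and uniformly distributed on $\{\pm2/m\}$. So the right side of \eqref{scaled} equals $2\Gamma\Ave_{\pi,\e}\|\sum_j\e_jz_{j\pi(j)}\|$, and \eqref{linKS} holds with $K=2\Gamma$.

Finally, give $G$ the metric $\max_j\sum_k|x_{jk}-y_{jk}|$, embed it isometrically into $S$ and compose with $J$. The shifts $mr_j$ have length $mn\ge n$, and the shifts $v(\pi,\e)$ have length $1$. By \eqref{upper} and \eqref{lower}, inequality \eqref{scaled} for this map into $X$ forces $\Gamma m\ge c\log n/(\log\log n)^{1+\alpha}$.
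\end{proof}

\end{document}
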